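# Nonlinear stability of fermionic crystals with moving ions: size-independent bounds and the infinite crystal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fermionic Schrödinger–Poisson–Newton crystal of Komech and Kopylova. We prove nonlinear stability of the set of all periodic ground states, with constants independent of the number of ions. For the infinite crystal we construct the global dynamics and give a necessary and sufficient condition for Lipschitz stability. We also show that the earlier theorem on a single orbit is false as stated. We prove a corrected version under a hypothesis weaker than the Wiener condition, and show that the Jellium condition is not necessary for stability.

## 1. The model and earlier results

For $N\in\mathbb N$ put $\mathbb T=\mathbb R^3/N\mathbb Z^3$, $\Gamma=\mathbb Z^3/N\mathbb Z^3$ and $\Xi=\frac{2\pi}N\mathbb Z^3$. For $N=\infty$ these sets are $\mathbb R^3,\mathbb Z^3,\mathbb R^3$. We write $\hat u(\xi)=\int_{\mathbb T}e^{-i\xi x}u\,dx$, $|x|$ for the distance to $0$ in $\mathbb T$, and $\|\cdot\|$ for the $L^2$ or $\ell^2$ norm. The charge density of one ion is a real function $\sigma\in C^2(\mathbb T)$ with
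$$\int\sigma=eZ>0,\qquad |\partial^\alpha\sigma(x)|\le A(1+|x|)^{-5}\quad(|\alpha|\le2).\tag{1}$$
For a single finite $N$ the bound only defines $A$.

Let $N<\infty$. The electrons have an antisymmetric wave function $\psi\in H^1(\mathbb T^{N^3})$ with $\|\psi\|^2=Z$. Let $\gamma$ be the one-body density matrix of $\psi/\sqrt Z$, so that $0\le\gamma\le1$ and $\operatorname{Tr}\gamma=N^3$, and let $\rho_\gamma$ be its density. The ion $n\in\Gamma$ has displacement $q_n\in\mathbb R^3$ and momentum $p_n$. The state $X=(\psi,q,p)$ evolves by
$$\begin{gathered}i\dot\psi=\sum_j\big(-\tfrac12\Delta_{x_j}+V(x_j)\big)\psi,\qquad V=-e\Phi,\\ -\Delta\Phi=\rho:=\sum_n\sigma(\cdot-n-q_n)-eZ\rho_\gamma,\\ M\dot q_n=p_n,\qquad \dot p_n=-\int\nabla\Phi(x)\,\sigma(x-n-q_n)\,dx,\end{gathered}\tag{2}$$
where $\Phi$ has mean zero. This system is globally well posed and conserves
$$E=\tfrac12\|\nabla\psi\|^2+\tfrac12\|\nabla\Phi\|^2+\tfrac1{2M}\|p\|^2$$
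by [1, Theorem A.1]. That is the only result of [1] we use. The first equation implies
$$i\dot\gamma=[-\tfrac12\Delta+V,\gamma].\tag{3}$$
For $N=\infty$ we use (3) in its place.

For $R\ge0$ and $0\ne\theta\in\mathcal B:=\Xi\cap(-\pi,\pi]^3$ define
$$\Sigma_R(\theta)=\sum_{\xi\in\theta+2\pi\mathbb Z^3,\ |\xi|>R}\frac{\xi\otimes\xi}{|\xi|^2}|\hat\sigma(\xi)|^2 .$$
Komech and Kopylova introduced the following conditions.

- **(J)** Jellium: $\hat\sigma=0$ on $2\pi\mathbb Z^3\setminus0$. Equivalently, $\sum_n\sigma(x-n)\equiv eZ$.
- **(W)** Wiener: $\Sigma_0(\theta)>0$ for all $\theta\in\mathcal B\setminus0$.
- **(G)** The generic case of (W): $\hat\sigma\ne0$ on $\Xi\setminus2\pi\mathbb Z^3$.

Let $\mathcal H_0$ be the lowest eigenspace of $-\frac12\sum_j\Delta_{x_j}$ on antisymmetric functions, with eigenvalue $\omega_0$. The main theorem of [1] (Theorem 1.2 of the arXiv version) asserts that, for fixed finite $N$ and under (J) and (W), the orbit
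$$\mathcal S(\psi_0)=\{(e^{i\alpha}\psi_0,q,0):\alpha\in\mathbb R,\ q\text{ constant}\}$$
is Lyapunov stable in the energy metric $\|\psi-\psi'\|_{H^1}+|q-q'|+|p-p'|$. Here $\psi_0\in\mathcal H_0$ must be a combination of plane-wave determinants that differ pairwise in at least two momenta.

The one-particle analogue is in [2]. For $N=\infty$, linear stability is known in the one-particle model [3]. Both [1] and the later survey [4] say that orbital stability "seems impossible" for $N=\infty$, and conjecture that (J) is necessary for positivity of the energy Hessian. Stability without the restriction on $\psi_0$ is left open in [1].

Without moving ions, global dynamics near an infinite Fermi sea is known for short-range interactions [5, 6], and for the Coulomb interaction in insulators [7]. I know of no earlier nonlinear stability result for (2) that is uniform in $N$ or covers $N=\infty$.

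## 2. Results

For finite $N$, let $k_F$ be the least number with $\#\{k\in\Xi:|k|\le k_F\}\ge N^3$. For $N=\infty$ let $k_F=(6\pi^2)^{1/3}$, which gives density one. In all cases $k_F\le\sqrt3\pi<6$. Put
$$h=\tfrac12(-\Delta-k_F^2),\quad \Pi=\mathbf 1(h\le0),\quad Q=\gamma-\Pi,\quad D=\Pi^\perp\gamma\Pi^\perp+\Pi(1-\gamma)\Pi .$$
Since $\gamma^2\le\gamma$, we have $Q^2\le D$. As in [8], the relative kinetic energy is $T=\operatorname{Tr}|h|^{1/2}D|h|^{1/2}$. Define
$$\mathcal E=ZT+\tfrac12\|\nabla\Phi\|^2+\tfrac1{2M}\|p\|^2,\qquad \mathcal D(X)^2=\mathcal E+\|\mathsf dq\|^2,$$
where $\mathsf dq$ is the discrete gradient, formed by the nearest-neighbour differences $q_{n'}-q_n$. Let $\bar q$ be the mean of $q$, with $\bar q=0$ if $N=\infty$.

For finite $N$ we have $\mathcal E=E-\omega_0Z$, because $\operatorname{Tr}\gamma=N^3$ and $h$ vanishes on the Fermi sphere. Under (J), the zero set of $\mathcal D$ is
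$$\mathcal G=\{(\psi,q,0):\psi\in\mathcal H_0,\ \rho_\gamma\equiv1,\ q\text{ constant}\}.$$
This is the set of **all** ground states with periodic ions.

We use a quantitative Wiener condition, with $w>0$:
$$\mathbf W(R,w):\qquad \Sigma_R(\theta)\ge w|\theta|^2\quad\text{for all }\theta\in\mathcal B\setminus0 .$$
For finite $N$, (W) is equivalent to $\mathbf W(0,w)$ for some $w$, and (G) implies $\mathbf W(12,w)$ for some $w$.

**Theorem 1 (size-independent stability).** *Let $N<\infty$. Assume (1), (J) and one of the following:*

*(a) $\mathbf W(12,w)$, in which case put $\eta=0$;*

*(b) $\mathbf W(0,w)$, in which case put $\eta=N^{-1/6}$.*

*There are $\delta,C>0$, depending only on $e,Z,M,A,w$ and not on $N$, such that $\mathcal D(X(0))+\eta\le\delta$ implies*
$$\sup_{t\in\mathbb R}\Big[\mathcal D(X(t))+\sup_n|q_n(t)-\bar q(t)|+\|\rho_{\gamma(t)}-1\|\Big]\le C(\mathcal E^{1/2}+\eta).\tag{4}$$
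*In case (a), $\mathcal G$ is also Lyapunov stable in the energy metric, for every $N$.*

For $N=\infty$, describe $Q$ by its momentum kernel $f(\xi,k)=\hat Q(k+\xi,k)$. Then $\rho_\gamma=1+\rho_Q$ with $\hat\rho_Q(\xi)=\int f(\xi,k)\,dk$. For $s=0,1$ put
$$|Q|_s=\Big\|\int(1+|k|+|\xi|)^s|f(\xi,k)|\,dk\Big\|_{L^2_\xi}.$$
Let $\mathcal A$ be the Banach space of Hermitian kernels with norm $|Q|_1+\|\rho_Q\|_{\dot H^{-1}}$. It contains, for instance, all Hermitian Schwartz kernels. Call $X=(Q,q,p)\in\mathcal X:=\mathcal A\times\ell^2\times\ell^2$ *admissible* if $0\le\Pi+Q\le1$ and $T<\infty$.

**Theorem 2 (the infinite crystal).** *Let $N=\infty$ and assume (1) and (J).*

*(i) Each admissible datum has a unique mild solution in $C(\mathbb R;\mathcal X)$. It remains admissible and conserves $\mathcal E$.*

*(ii) Under $\mathbf W(0,w)$, estimate (4) holds with $\eta=0$ whenever $\mathcal D(X(0))\le\delta$.*

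*(iii) Conversely, suppose $\sup_t\mathcal D(X(t))\le C\,\mathcal D(X(0))$ for all admissible data with $\mathcal D(X(0))$ small. Then $\mathbf W(0,w)$ holds for some $w>0$.*

We turn to single orbits for finite $N$. Let $B$ and $S$ be the sets of $k\in\Xi$ with $|k|<k_F$ and $|k|=k_F$, respectively, and let $u_k=N^{-3/2}e^{ikx}$. The determinants
$$\psi_K=\sqrt Z\bigwedge_{k\in B\cup K}u_k,\qquad K\subset S,\quad\#K=N^3-\#B,$$
form an orthogonal basis of $\mathcal H_0$. Each satisfies the restriction imposed in [1].

Call $K$ a *cap* if some $v\in\mathbb R^3$ has $v\cdot k>v\cdot l$ for all $k\in K$ and $l\in S\setminus K$. Caps exist for every $N$: take $v$ generic. Call $\sigma$ *rigid* if every sufficiently small $q$ with $\sum_n\sigma(\cdot-n-q_n)\equiv eZ$ is constant.

**Theorem 3 (single orbits).** *Let $N<\infty$. Stability refers to the energy metric.*

*(i) If $\sigma$ satisfies (J) and is rigid, then $\mathcal S(\psi_K)$ is stable for every cap $K$. Under (J), rigidity follows from (W), and for $N\ge5$ it is strictly weaker.*

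*(ii) Let $N=5$ and $K=\{\pm\frac{2\pi}5(3,1,0)\}$. Then $\mathcal S(\psi_K)$ is unstable for every $\sigma$ satisfying (J) and (G).*

*(iii) Suppose $\#(B\cup S)=N^3$, as for $N=3$. Let $\sigma_0$ satisfy (J) and (G). Every $\sigma$ sufficiently $C^2$-close to $\sigma_0$ and with the same integral has a ground state with periodic ions. The constrained Hessian is positive transversally to its orbit under phases and translations, and this orbit is stable.*

Part (iii) shows that (J) is not necessary. Part (ii) contradicts the main theorem of [1] as stated. The proof there uses $E'=0$ on the orbit, whereas $E'$ is $\omega_0$ times the derivative of $\|\psi\|^2$. The correct second variation contains $-\frac12\sum_j\Delta_{x_j}-\omega_0$, which vanishes on all of $\mathcal H_0$. Thus $\mathcal G$ cannot be replaced by an arbitrary single orbit in Theorem 1. I do not classify all stable single orbits.

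**Example.** One ion profile satisfies the hypotheses of Theorems 1(a) and 2(ii) for all sizes at once. On $\mathbb R^3$ take
$$\frac{\hat\sigma(\xi)}{eZ}=e^{-2|\xi|^2}\prod_j\frac{\sin^2(\xi_j/2)}{(\xi_j/2)^2}+\beta e^{-|\xi|^2}\sum_j(1-\cos\xi_j+i\xi_j^2\sin\xi_j),\qquad\beta>0 .$$
Then $\sigma$ is a real Schwartz function. It is positive for small $\beta$, because the first term gives the wider Gaussian in $x$. The zero set of $\hat\sigma$ is exactly $2\pi\mathbb Z^3\setminus0$, and $\nabla\hat\sigma(2\pi m)$ is a nonzero multiple of $(m_1^2,m_2^2,m_3^2)$.

For unit vectors $u,v$, the polynomial $(m\cdot v)\sum_jm_j^2u_j$ is nonzero at some $m\in\mathbb Z^3$ with $|m|\ge3$. Hence $|\theta|^{-2}v\cdot\Sigma_{12}(\theta)v$ stays away from zero as $\theta\to0$ with $\theta/|\theta|\to u$. Compactness gives $\mathbf W(12,w)$. The periodizations of $\sigma$ satisfy (1), (J) and $\mathbf W(12,w)$ with $A,w$ independent of $N$.

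## 3. The ionic charge controls the strain

In Sections 3 and 4, constants are independent of $N\le\infty$. Integrals over $\mathcal B$ use the uniform probability measure, and $\hat q(\theta)=\sum_ne^{-i\theta n}q_n$. If $N=\infty$ we assume $q\in\ell^2$. Let $\chi_R$ be the Fourier projection onto $|\xi|>R$, and put
$$\rho^q=\sum_n\sigma(\cdot-n-q_n)-eZ,\qquad Lq=-\sum_nq_n\cdot\nabla\sigma(\cdot-n).$$
We have $\|\mathsf dq\|^2\asymp\int_{\mathcal B}|\theta|^2|\hat q|^2$, and in three dimensions $\int_{\mathcal B\setminus0}|\theta|^{-2}\le C$. Cauchy–Schwarz therefore gives
$$\|q-\bar q\|_\infty\le C\|\mathsf dq\|.\tag{5}$$

**Lemma 4.** *Assume (1), (J) and $\mathbf W(R,w)$ with $R\in\{0,12\}$. Then*
$$\|\chi_RLq\|_{H^{-1}}\ge c\|\mathsf dq\|.\tag{6}$$
*Moreover, there is $\delta_1>0$ such that $\|\mathsf dq\|\le\delta_1$ implies*
$$c\|\mathsf dq\|\le\|\chi_R\rho^q\|_{H^{-1}}\le\|\rho^q\|\le C\|\mathsf dq\|.\tag{7}$$

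The norm here is the inhomogeneous one. This matters because the electrons screen the long-wave part of the ionic charge.

*Proof.* Write $\Sigma[v]=v^*\Sigma v$. As in [1], $\widehat{Lq}=-i\hat\sigma\,\xi\cdot\hat q$. Hence
$$\|\chi_RLq\|_{H^{-1}}^2=\int_{\mathcal B}\tilde\Sigma(\theta)[\hat q(\theta)],\qquad\tilde\Sigma(\theta)=\sum_{\xi\in\theta+2\pi\mathbb Z^3,\ |\xi|>R}\frac{\xi\otimes\xi}{1+|\xi|^2}|\hat\sigma(\xi)|^2 .$$
For (6) we need $\tilde\Sigma(\theta)\ge c|\theta|^2$. If $R=12$, this follows from $\tilde\Sigma\ge\frac12\Sigma_{12}$. If $R=0$ and $|\theta|\ge\theta_0>0$, it follows from $\tilde\Sigma\ge c(\theta_0)\Sigma_0$.

Let $R=0$ and let $\theta$ be small. The $\mathbb Z^3$-periodic function $\sum_ne^{-i\theta(x+n)}\sigma(x+n)$ has Fourier coefficients $\hat\sigma(\theta+2\pi m)$. By (1) and (J), it differs from $eZ$ by at most $C|\theta|$. Parseval's identity gives
$$|\hat\sigma(\theta)-eZ|^2+\sum_{m\ne0}|\hat\sigma(\theta+2\pi m)|^2\le C|\theta|^2 .$$
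Let $\Sigma'$ be $\Sigma_0$ without the term $\xi=\theta$, so that $0\le\Sigma'\le C|\theta|^2$. Split $v=v_\parallel+v_\perp$ along $\theta$. For small $\theta$,
$$\tilde\Sigma[v]\ge c\big(|\theta|^2|v_\parallel|^2+\Sigma'[v]\big),\qquad w|\theta|^2|v_\perp|^2\le\Sigma'[v_\perp]\le2\Sigma'[v]+C|\theta|^2|v_\parallel|^2 .$$
This proves (6).

The quantities in (7) are translation invariant, so assume $\bar q=0$. By (5) we may assume $\|q\|_\infty\le1$. Put
$$r(y,a)=\sigma(y-a)-\sigma(y)+a\cdot\nabla\sigma(y).$$
By (J), $\sum_nr(x-n,a)=0$ for each fixed $a$. Thus, for $x\in m+[0,1)^3$,
$$(\rho^q-Lq)(x)=\sum_n\big[r(x-n,q_n)-r(x-n,q_m)\big].$$
For $|a|\le1$ we have $|\nabla_ar(y,a)|\le C|a|(1+|y|)^{-5}$. Also $\|q_{\cdot+j}-q\|\le C|j|\,\|\mathsf dq\|$. Minkowski's inequality gives
$$\|\rho^q-Lq\|\le C\|q\|_\infty\sum_j(1+|j|)^{-5}\|q_{\cdot+j}-q\|\le C\|\mathsf dq\|^2 .\tag{8}$$
Together with (6), this gives the lower bound in (7). The same argument with $r(y,a)=\sigma(y-a)-\sigma(y)$ gives the upper bound. ∎

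## 4. The kinetic energy controls the electron density

We use three published results.

**(F1)** [8, Theorem 2.1]. For $N=\infty$, if $0\le\Pi+Q\le1$ and $T<\infty$, then
$$T\ge c\int\big[(1+\rho_Q)^{5/3}-1-\tfrac53\rho_Q\big].$$

**(F2)** [9]. For $r\geq0$, $\#\{m\in\mathbb Z^3:|m|\le r\}=\frac{4\pi}3r^3+O(1+r^{4/3})$. In fact any exponent above $21/16$ is allowed.

**(F3)** [10, Appendix A, Propositions A.1 and A.2]. Uniformly in $j\in\mathbb Z^3\setminus0$ and $r\ge0$,
$$\sum_{m\in\mathbb Z^3:\ |m-j|\le r<|m|}\frac1{|m|^2-|m-j|^2}\le C(1+r).$$
For bounded $r$ this is trivial, since the denominators are positive integers.

**Lemma 5.** *For any state with $N<\infty$, and any admissible state with $N=\infty$,*
$$\|\chi_{12}(\rho_\gamma-1)\|\le C(T^{1/2}+T),\qquad\|\rho_\gamma-1\|\le C(T^{1/2}+T+N^{-1/6}),$$
*where $C$ is an absolute constant.*

*Proof.* For finite $N$, $\rho_\gamma-1$ is the mean-zero part of $\rho_Q$. So in all cases it suffices to bound $\rho_Q$. Let $P$ be the projection onto momenta $|k|\le6$. On the range of $P^\perp$ we have $h\ge c(1-\Delta)$.

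*High momenta.* Diagonalize $P^\perp QP^\perp=P^\perp\gamma P^\perp\ge0$ and use $\|u\|_{L^4}\le C\|u\|_{H^1}$. The constant is independent of $N$, as one sees by summing over unit cubes. This gives $\|\rho_{P^\perp QP^\perp}\|\le CT$. Next, Cauchy–Schwarz in the variable $|k|\le6$ gives
$$\|\rho_{P^\perp QP}\|^2\le C\|P^\perp QP\|_{HS}^2\le C\operatorname{Tr}P^\perp DP^\perp\le CT,$$
and the same holds for the adjoint. The spectrum of $\rho_{PQP}$ lies in $|\xi|\le12$. This proves the first inequality, and it remains to bound $\rho_{PQP}$.

If $N=\infty$, apply (F1) to $PQP$. Its density is bounded by an absolute constant, because $-P\le PQP\le P$. Hence $\|\rho_{PQP}\|^2\le CT$.

If $N<\infty$, split $PQP$ into blocks with respect to $\Pi$, following [8].

*Off-diagonal blocks.* Put $Q_{kl}=\langle u_k,Qu_l\rangle$. Since $Q^2\le D$,
$$\sum_{k,l}(|h(k)|+|h(l)|)|Q_{kl}|^2\le2T.$$
By Parseval, Cauchy–Schwarz, and (F3) with $r=Nk_F/2\pi$,
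$$\|\rho_{P\Pi^\perp Q\Pi}\|^2\le2T\,\sup_{\xi\ne0}\ N^{-3}\sum_{|k-\xi|\le k_F<|k|}\frac1{h(k)-h(k-\xi)}\le CT .$$

*Diagonal blocks.* We use Rumin's method [11], with an energy shift that absorbs the degenerate Fermi shell. Let $F$ be $P\Pi^\perp\gamma\Pi^\perp P$ or $\Pi(1-\gamma)\Pi$, so that $0\le F\le P$. Put $s_0=N^{-5/3}$ and $\tilde h=|h|+s_0$. By (F2),
$$\#\{k\in\Xi:|k|\le6,\ |h(k)|\le s\}\le CN^3(s+s_0).$$
So the projection $P_s=P\,\mathbf 1(\tilde h\le s)$ has density at most $Cs$ for every $s>0$. Separating $|h|>s_0$ from $|h|\le s_0$, we also get
$$\operatorname{Tr}\tilde hF\le2T+CN^3s_0^2=2T+CN^{-1/3}.$$
Let $F_s=(P-P_s)F(P-P_s)$. The triangle inequality for $\rho_F(x)^{1/2}=\|F^{1/2}P\delta_x\|$ gives $\rho_F^{1/2}\le\rho_{F_s}^{1/2}+(Cs)^{1/2}$. Therefore
$$\operatorname{Tr}\tilde hF=\int_0^\infty\operatorname{Tr}F_s\,ds\ge\int_{\mathbb T}\int_0^\infty\big(\rho_F^{1/2}-(Cs)^{1/2}\big)_+^2\,ds\,dx=c\|\rho_F\|^2 .$$
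The last two displays complete the proof. ∎

**Proof of Theorem 1.** Take $R=12$ in case (a) and $R=0$ in case (b). We have $\rho^q=-\Delta\Phi+eZ(\rho_\gamma-1)$. If $\mathcal E\le1$ and $\|\mathsf dq\|\le\delta_1$, Lemmas 4 and 5 give
$$\|\mathsf dq\|\le C\big(\|\nabla\Phi\|+\|\chi_R(\rho_\gamma-1)\|\big)\le C_1(\mathcal E^{1/2}+\eta).\tag{9}$$
Choose $\delta<\min(1,\delta_1,\delta_1/C_1)$. Since $\mathcal E$ is conserved, the continuous function $\|\mathsf dq(t)\|$ can never reach $\delta_1$. Thus (9) holds for all $t$, and with (5) it bounds the first two terms of (4).

For the third term, use Lemma 5 at frequencies $|\xi|>12$. At the remaining frequencies use (7) and
$$eZ\|(1-\chi_{12})(\rho_\gamma-1)\|\le\|\rho^q\|+12\|\nabla\Phi\|.$$

Finally fix $N$. If $\mathcal E(X_j)\to0$, then $p_j\to0$ and the component of $\psi_j$ orthogonal to $\mathcal H_0$ tends to zero in $H^1$. Since $\mathcal H_0$ is finite dimensional,
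$$\mathcal E(X_j)\to0\ \Longrightarrow\ (X_j)\text{ is precompact in the energy metric},\tag{10}$$
with positions taken in $\mathbb T$. Hence $\mathcal D(X_j)\to0$ implies $\operatorname{dist}(X_j,\mathcal G)\to0$. The converse holds by continuity, for the nearly constant representatives of $q$. So (4) with $\eta=0$ gives the stability of $\mathcal G$. ∎

## 5. Proof of Theorem 2

The space $\mathcal A$ accommodates the Coulomb singularity for two reasons. The Fermi distribution is Lipschitz under translations in $L^1_k$, and a commutator with a potential has zero density.

**Local solutions.** For $s=0,1$ put
$$|V|_s=\|(1+|\xi|)^s\hat V\|_{L^1}+\|(1+|\xi|)^s|\xi|\hat V\|_{L^2}.$$
The function $|\xi|^{-1}$ is square integrable near $0$, and $|\xi|^{-2}$ is square integrable near infinity. So $\hat V=-e\hat\rho/|\xi|^2$ satisfies
$$|V|_s\le C(\|\rho\|_{\dot H^{-1}}+\|\rho\|_{H^s}).\tag{11}$$
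Also $\|\rho_Q\|_{H^s}\le C|Q|_s$. Up to the factor $(2\pi)^{-3}$, the kernels of $[V,\Pi]$ and $[V,Q]$ are
$$\hat V(\xi)\big(\Pi(k)-\Pi(k+\xi)\big)\quad\text{and}\quad\int\hat V(\zeta)\big[f(\xi-\zeta,k)-f(\xi-\zeta,k+\zeta)\big]d\zeta .$$
Both have zero integral in $k$. The first is supported in $|k|\le k_F+|\xi|$, and $\int|\Pi(k)-\Pi(k+\xi)|\,dk\le C|\xi|$. With Young's inequality we obtain
$$\big|[V,\Pi+Q]\big|_s\le C\big(|V|_s(1+|Q|_0)+|V|_0|Q|_s\big),\qquad\rho_{[V,\Pi+Q]}=0 .\tag{12}$$

The free flow multiplies $f$ by $e^{-it\xi\cdot(k+\xi/2)}$. It preserves $|Q|_s$ and changes $\rho_Q$ by at most $C|t||Q|_1$ in $\dot H^{-1}$. It is therefore a strongly continuous group on $\mathcal A$.

For $|\alpha|\le2$ and bounded sequences $b$, (1) and the Schur test give
$$\Big\|\sum_na_n\partial^\alpha\sigma(\cdot-n-b_n)\Big\|\le C(\|b\|_\infty)\|a\| .\tag{13}$$
Now $\rho^0=0$ and
$$\rho^q-\rho^{q'}=-\operatorname{div}\int_0^1\sum_n(q_n-q_n')\,\sigma\big(\cdot-n-sq_n-(1-s)q_n'\big)ds .$$
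So $q\mapsto\rho^q$ is Lipschitz on bounded sets from $\ell^2$ to $H^1\cap\dot H^{-1}$. By the dual form of (13), the force in (2) is an $\ell^2$-valued function of $(\nabla\Phi,q)\in L^2\times\ell^2$, Lipschitz on bounded sets.

By (11) and (12), the whole nonlinearity is Lipschitz on bounded subsets of $\mathcal X$. The contraction principle gives a unique local solution, which continues as long as its norm stays bounded.

Regard $V(t)$ as given. It is real and continuous in $L^\infty$. The Dyson series for (3) converges both in $\mathcal A$ and in operator norm, with the same distribution kernels. Hence $\gamma(t)$ is unitarily equivalent to $\gamma(0)$, and $0\le\gamma(t)\le1$. By (12),
$$\partial_t\hat\rho_Q=-i\int\xi\cdot(k+\xi/2)f\,dk,$$
so $\partial_t\rho_Q$ is continuous in $\dot H^{-1}$.

**Energy conservation.** We claim that the linear equation (3), with any real $V$ continuous in $|\cdot|_1$, satisfies
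$$T(t)=T(0)-\int_0^t(V,\partial_s\rho_Q)\,ds .\tag{14}$$
First let $\hat V$ be piecewise linear in time with values in $C_c^\infty$. Put $h_\Lambda(k)=h(k)\varphi(k/\Lambda)$, where $\varphi\in C_c^\infty$ is radially decreasing and equals $1$ near $0$. Let $T_\Lambda$ be defined like $T$, with $h_\Lambda$ in place of $h$.

The operator $|h_\Lambda|^{1/2}V$ is trace class, and the free flow preserves $T_\Lambda$. Duhamel's formula and cyclicity of the trace give
$$T_\Lambda(t)-T_\Lambda(0)=-i\int_0^t\operatorname{Tr}\big([h_\Lambda,V]\gamma\big)ds=-i\int_0^t\operatorname{Tr}\big([h_\Lambda,V]Q\big)ds,$$
where the second equality uses $[h_\Lambda,\Pi]=0$. The momentum kernel of $[h_\Lambda,V]$ lies in $C_c^\infty$, so the last trace is the pairing of this kernel with $f$.

Let $\Lambda\to\infty$. Then $T_\Lambda\uparrow T$, and
$$|h_\Lambda(k+\xi)-h_\Lambda(k)|\le C|\xi|(1+|k|+|\xi|).$$
Dominated convergence gives (14).

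Approximate a general $V$ by such potentials in $|\cdot|_1$, uniformly on $[0,t]$. The corresponding solutions converge in $\mathcal A$ and in operator norm. Since $T$ is lower semicontinuous, we get (14) with "$\le$", and in particular $T(t)<\infty$. Solving backwards from time $t$ gives the opposite inequality. This proves the claim.

For a solution of the coupled system,
$$\tfrac{d}{dt}\tfrac12\|\nabla\Phi\|^2=(\Phi,\partial_t\rho)=-\dot q\cdot\dot p+Z(V,\partial_t\rho_Q).$$
Together with (14), this shows that $\mathcal E$ is conserved.

**Global existence and stability.** As in [5], we combine the relative energy with the density bound. The energy controls $\|p\|$, $\|\rho\|_{\dot H^{-1}}$ and, by Lemma 5, $\|\rho_Q\|$. On a bounded time interval it therefore controls $\|q\|$, $\|\rho^q\|_{H^1\cap\dot H^{-1}}$, $\|\rho_Q\|_{\dot H^{-1}}$ and $|V|_0$.

Gronwall's lemma and (12) with $s=0$ now bound $|Q|_0$. Since $|V|_1\le C(1+|Q|_1)$, the case $s=1$ then bounds $|Q|_1$. This proves (i). The proof of (4) in Section 4 applies unchanged with $\eta=0$, which proves (ii).

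**Necessity.** Take a real $v\in\ell^2$ with $\|v\|=1$ and $\hat v=0$ near $0$. Put
$$\lambda^2=\|Lv\|_{\dot H^{-1}}^2=\int_{\mathcal B}\Sigma_0(\theta)[\hat v],\qquad\mu^2=\int_{\mathcal B}|\theta|^{-2}|\hat v|^2 .$$
Start from $Q=0$, $q=0$, $p=\varepsilon v$. The assumed bound and (5) give $\|\nabla\Phi\|+\|\mathsf dq\|+\|q\|_\infty\le C\varepsilon$ for all times. By (13),
$$\tfrac d{dt}\,v\cdot p=-(\Phi,Lv)+O(\varepsilon^2)=O\big(\varepsilon(\lambda+\varepsilon)\big).$$
Thus $v\cdot p\ge\varepsilon/2$ up to time $c/(\lambda+\varepsilon)$. At that time
$$\frac{c\,\varepsilon}{\lambda+\varepsilon}\le v\cdot q\le C\mu\|\mathsf dq\|\le C\mu\varepsilon .$$
Letting $\varepsilon\to0$ gives $\lambda\mu\ge c$, with $c$ independent of $v$.

The matrix $\Sigma_0$ is real and even. It is continuous away from $0$, since the Parseval argument in Lemma 4 shows that $\theta\mapsto(\hat\sigma(\theta+2\pi m))_m$ is continuous into $\ell^2$. Concentrating $\hat v$ at $\pm\theta$ gives $\Sigma_0(\theta)\ge c^2|\theta|^2$. ∎

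## 6. Proof of Theorem 3

Here $N$ is fixed, and constants may depend on it.

### (i) Caps are stable

The total momentum $\mathbf P=\langle\psi,-i\sum_j\nabla_{x_j}\psi\rangle+\sum_np_n$ is conserved, since (2) gives $\dot{\mathbf P}=-\int\rho\nabla\Phi=0$.

Suppose $\mathcal S=\mathcal S(\psi_K)$ is unstable. For every small $\varepsilon>0$ there are then solutions $X_j$ and times $t_j$ with
$$\operatorname{dist}(X_j(0),\mathcal S)\to0,\qquad \operatorname{dist}(X_j(t_j),\mathcal S)=\varepsilon.$$
By (10), a subsequence of $X_j(t_j)$ converges to a state $(\psi,q,0)$ with $\mathcal E=0$ and with the same momentum as $\psi_K$.

Write $\psi=\sum_{K'}c_{K'}\psi_{K'}$, where $\sum|c_{K'}|^2=1$. Then
$$\sum_{K'}|c_{K'}|^2\sum_{k\in K'}v\cdot k=\sum_{k\in K}v\cdot k .$$
The cap $K$ is the unique maximizer of the inner sum. Hence $\psi=e^{i\alpha}\psi_K$, so $\rho_\gamma\equiv1$ and $\rho^q=0$. For small $\varepsilon$, rigidity makes $q$ constant. The limit therefore lies in $\mathcal S$, which is a contradiction.

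By (7), (W) implies rigidity. For the strictness claim, let $N\ge5$ and $\theta_0=(2\pi/N,0,0)$. Choose a smooth real $\sigma$ whose Fourier transform vanishes exactly on $(\{0,\pm\theta_0\}+2\pi\mathbb Z^3)\setminus0$. Then (J) holds and $\Sigma_0(\theta_0)=0$, so (W) fails.

If $q$ is small and $\rho^q=0$, the measure $\mathfrak m=\sum_n\delta_{n+q_n}$ has spectrum in $\{0,\pm\theta_0\}+2\pi\mathbb Z^3$. So the $\{0,1\}$-valued function $n\mapsto\mathfrak m(\{q_0+n\})$ has the form $\alpha+\beta\cos(\theta_0\cdot n+\varphi)$. If $\beta\ne0$, it takes at least three values, because $N\ge5$. Hence it is identically $1$, and $q$ is constant. Thus $\sigma$ is rigid. ∎

### (ii) An unstable orbit

Put $\kappa=2\pi/5$. There are $123$ points of $\mathbb Z^3$ with $|m|^2\le9$. So $S$ consists of the $24$ permutations of $\kappa(\pm3,\pm1,0)$, and two of them are occupied. Let
$$a=\kappa(3,1,0),\qquad b=\kappa(3,-1,0),\qquad\xi_0=a-b .$$
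Start from $q=p=0$ and from $\psi_K$ with $u_a$ replaced by $\cos\delta\,u_a+\sin\delta\,u_b$. Then $\mathcal D(X(0))=O(\delta)$. By Theorem 1(a), (7) and the discreteness of $\Xi$, uniformly in time,
$$\begin{gathered}\|\Phi\|_{H^2}+\|V\|_\infty+\|\rho_\gamma-1\|+\|q-\bar q\|+\|p\|=O(\delta),\\ \sum_{k\notin S}\sum_l|Q_{kl}|^2\le\sum_{k\notin S}D_{kk}=O(\delta^2).\end{gathered}\tag{15}$$

**Step 1: only four modes of $S$ are active.** The data are invariant under the lattice translations $(1,0,0)$ and $(0,0,1)$, with the ions relabelled. By uniqueness, so is the solution. Hence $V$ and $\gamma$ are block diagonal with respect to the cosets of $2\pi\mathbb Z\times\kappa\mathbb Z\times2\pi\mathbb Z$, and the trace of each block of $\gamma$ is conserved.

The numbers $0,\pm1,\pm3$ are distinct modulo $5$. So the cosets of $a$ and $-a$ meet $S$ exactly in $\{a,b\}$ and $\{-b,-a\}$. Any other coset $\mathcal C$ carries trace $\#(B\cap\mathcal C)$, whence
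$$\sum_{k\in S\cap\mathcal C}\gamma_{kk}\le\sum_{k\in B}D_{kk}=O(\delta^2).$$

Let $G$ be the sum of the two $2\times2$ blocks of $\gamma$ on the ordered pairs $(a,b)$ and $(-b,-a)$. Put $z(\xi)=\sum_{l,\,l+\xi\in S}\gamma_{l+\xi,l}$. Since $\gamma\ge0$,
$$z(\xi_0)=G_{12}+O(\delta^2),\qquad z(\xi)=O(\delta^2)\quad(\xi\ne0,\pm\xi_0).\tag{16}$$

**Step 2: an almost conserved quantity.** Both pairs have difference $\xi_0$, so $V$ has the same $2\times2$ block $\mathsf V$ on both. By Step 1 and (15), the entries of $\gamma$ joining either pair to all other modes have $\ell^2$ norm $O(\delta)$. Equation (3) gives
$$i\dot G=[\mathsf V,G-I]+O(\delta^2),\qquad G(0)-I=O(\delta).$$
The commutator term preserves $\|G-I\|_{HS}$. So for $0\le t\le1/\delta$ we have $G-I=O(\delta)$, and therefore $\dot G=O(\delta^2)$. Thus
$$z(\pm\xi_0)=\delta+O\big(\delta^2(1+t)\big),\qquad0\le t\le1/\delta .\tag{17}$$

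**Step 3: time averages.** Suppose the orbit is stable. Let $\gamma^0=\operatorname{diag}(n_k)$ be the density matrix of $\psi_K$. Then
$$\varepsilon:=\delta+\sup_t\|\gamma(t)-\gamma^0\|_{\rm op}\to0\quad\text{as }\delta\to0.$$
Put $\tau=\sqrt\varepsilon$ and $\langle g\rangle=\tau^{-1}\int_0^{\tau/\delta}g\,dt$. This is the time average of $g/\delta$. By (15), along a sequence $\delta\to0$,
$$\langle\Phi\rangle\rightharpoonup\phi\ \text{ in }H^2,\qquad\langle\rho_\gamma-1\rangle\rightharpoonup\nu\ \text{ in }L^2,\qquad\langle q-\bar q\rangle\to y .$$
On the averaging interval $q=O(\tau)$. So (8) gives $\rho^q=L(q-\bar q)+O(\delta\tau)$ in $L^2$. Also $\langle\dot p\rangle=O(\delta/\tau)\to0$. The Poisson and Newton equations yield
$$-\Delta\phi=Ly-eZ\nu,\qquad\int\nabla\phi\,\sigma(\cdot-n)=0\quad(n\in\Gamma).\tag{18}$$
In particular $(\phi,Ly)=0$.

Next, $[V,\gamma]_{kl}=(n_l-n_k)V_{kl}+O(\delta\varepsilon)$, and $\langle\dot\gamma_{kl}\rangle=O(\varepsilon/\tau)\to0$. Averaging (3) gives
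$$\big(h(k)-h(l)\big)\langle\gamma_{kl}\rangle\to eN^{-3}(n_l-n_k)\hat\phi(k-l).\tag{19}$$
Taking $(k,l)=(a,b)$ shows that $\hat\phi(\pm\xi_0)=0$.

**Step 4: contradiction.** Fix $\xi\ne0$ and split $\hat\rho_\gamma(\xi)=\sum_{k-l=\xi}\gamma_{kl}$ into three groups.

- Pairs with both momenta in $B$, or both outside $B\cup S$, contribute $O(\delta^2)$, because there $|\gamma_{kl}|\le\frac12(D_{kk}+D_{ll})$.
- Pairs in $S\times S$ contribute $z(\xi)$.
- The finitely many other pairs have $h(k)\ne h(l)$ and $(n_l-n_k)/(h(k)-h(l))\ge0$.

By (16), (17) and (19),
$$\hat\nu(\xi)=c(\xi)\hat\phi(\xi)+\mathbf 1_{\{\pm\xi_0\}}(\xi),\qquad c(\xi)\ge0 .$$
Since $\hat\phi(\pm\xi_0)=0$, we get $(\phi,\nu)\ge0$. Then (18) gives $\|\nabla\phi\|^2=-eZ(\phi,\nu)\le0$. Hence $\phi=0$, $\hat\nu=\mathbf 1_{\{\pm\xi_0\}}$ and $Ly=eZ\nu\ne0$.

On the other hand, $|\xi_0|<12$, so $\chi_{12}Ly=0$. By (6), $y$ is constant, and so $Ly=0$. This is a contradiction. ∎

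### (iii) Stability without the Jellium condition

Here $\mathcal H_0=\mathbb C\psi_S$, and $\psi_S$ is translation invariant. At a minimizer of $E_{\sigma_0}$ we have $\rho^q=0$. By (G), the measure $\sum_n\delta_{n+q_n}$ is then $\Gamma$-invariant, so the ions occupy a translate of $\Gamma$. Thus $X_0=(\psi_S,0,0)$ is the only minimizer up to phases, translations and relabelling.

Near $X_0$, consider the slice
$$\|\psi\|^2=Z,\qquad\langle\psi_S,\psi\rangle>0,\qquad\bar q=0 .$$
Use coordinates $(\varphi,q,p)$ on it, where $\varphi\in H^1$ is the part of $\psi$ orthogonal to $\psi_S$. The electron density is a bounded quadratic map $H^1\to L^2$. So $E_\sigma$ is $C^2$ on the slice, and its derivatives are jointly continuous in the point and in $\sigma\in C^2$.

By the spectral gap above $\omega_0$ and (9),
$$E_{\sigma_0}-\omega_0Z\ge c\big(\|\varphi\|_{H^1}^2+\|q\|^2+\|p\|^2\big)\quad\text{near }X_0 .$$
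Hence the Hessian at $X_0$ is coercive. For $\sigma$ near $\sigma_0$, the implicit function theorem gives a unique nearby critical point $X_\sigma$ on the slice, and its Hessian is coercive.

Lattice translations with relabelling preserve $E_\sigma$, the slice and $X_0$. By uniqueness they fix $X_\sigma$. So its displacement is constant, and hence zero.

Minimizers of $E_\sigma$ exist by the direct method. As $\sigma\to\sigma_0$, they form minimizing sequences for $E_{\sigma_0}$. By (10) they converge to $X_0$ up to symmetries, and they can be moved into the slice. For $\sigma$ near $\sigma_0$ they therefore equal $X_\sigma$ up to symmetries. So $X_\sigma$ is a ground state.

Finally, phases and joint translations of ions and electrons are isometries. They carry any point near the orbit of $X_\sigma$ to a point of the slice near $X_\sigma$. Thus $E_\sigma-\min E_\sigma\ge c\operatorname{dist}^2$ near the orbit, and energy conservation gives stability. ∎

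## References

1. A. Komech, E. Kopylova, *On orbital stability of ground states for finite crystals in fermionic Schrödinger–Poisson model*, arXiv:1711.02938.
2. A. Komech, E. Kopylova, *On stability of ground states for finite crystals in the Schrödinger–Poisson model*, arXiv:1808.10385.
3. A. Komech, E. Kopylova, *On the linear stability of crystals in the Schrödinger–Poisson model*, J. Stat. Phys. 165 (2016), 246–273.
4. A. Komech, E. Kopylova, *On stability of solid state in the Schrödinger–Poisson–Newton model*, arXiv:2101.05315.
5. M. Lewin, J. Sabin, *The Hartree equation for infinitely many particles. I. Well-posedness theory*, Comm. Math. Phys. 334 (2015), 117–170.
6. S. Hadama, Y. Hong, *Global well-posedness of the nonlinear Hartree equation for infinitely many particles with singular interaction*, arXiv:2404.06730.
7. E. Cancès, G. Stoltz, *A mathematical formulation of the random phase approximation for crystals*, Ann. Inst. H. Poincaré Anal. Non Linéaire 29 (2012), 887–925.
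8. R. L. Frank, M. Lewin, E. H. Lieb, R. Seiringer, *A positive density analogue of the Lieb–Thirring inequality*, Duke Math. J. 162 (2013), 435–495.
9. D. R. Heath-Brown, *Lattice points in the sphere*, in Number Theory in Progress, Vol. 2, de Gruyter, 1999, 883–892.
10. M. R. Christiansen, C. Hainzl, P. T. Nam, *The random phase approximation for interacting Fermi gases in the mean-field regime*, Forum Math. Pi 11 (2023), e32; arXiv:2106.11161.
11. M. Rumin, *Balanced distribution-energy inequalities and related entropy bounds*, Duke Math. J. 160 (2011), 567–597.
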